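\documentclass[a4paper,11pt]{article}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hidelinks]{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}[definition]{Remark}
\theoremstyle{plain}
\newtheorem{conjecture}[definition]{Conjecture}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{corollary}[definition]{Corollary}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\R}{\mathcal{R}}
\newcommand{\rplus}{+_{\R}}
\newcommand{\D}{\Delta}
\newcommand{\eps}{\varepsilon}

\title{A logarithmic threshold for restricted sumsets\\ with bounded degree relations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

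\begin{abstract}
For $A,B\subseteq\Fp$ and $\R\subseteq A\times B$, let $A\rplus B$ be the set of sums $a+b$ with $(a,b)\notin\R$. Lev conjectured that $|A\rplus B|\ge |A|+|B|-3$ whenever $\R$ is a matching and $|A|+|B|\le p$. Ouyang proved this for $|A|+|B|\le(1-\eps)p$ and large $p$.

We show that the inequality holds for $|A|+|B|\le p-K\log p$, where $K$ is an absolute constant, and that this range is optimal up to the value of $K$. In particular, Lev's conjecture is false. For relations of maximum degree $\D$, the corresponding threshold is $p-\Theta(\D\log(p/\D))$.

We also settle, for large $p$, Ouyang's conjecture on sumsets restricted by an arbitrary function, and we disprove his conjecture on integer sumsets whose relation has bounded degree on one side.
\end{abstract}

\section{Introduction}

Let $p$ be a prime. By the Cauchy--Davenport theorem, non-empty sets $A,B\subseteq\Fp$ have at least $\min\{p,|A|+|B|-1\}$ distinct sums $a+b$. If the pairs with $a=b$ are discarded, at least $\min\{p,|A|+|B|-3\}$ sums survive. This answers a question of Erd\H{o}s and Heilbronn, and is due to Dias da Silva and Hamidoune~\cite{DH} for $A=B$ and to Alon, Nathanson and Ruzsa~\cite{ANR} in general. Both proofs depend on the algebraic form of the condition $a=b$. Lev~\cite{Lev} asked what happens when the discarded pairs have no such form.

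\begin{definition}[Restricted sumset]
For subsets $A,B$ of an abelian group and a relation $\R\subseteq A\times B$, put
\[ A\rplus B=\{a+b : (a,b)\in (A\times B)\setminus\R\}. \]
\end{definition}

We regard $\R$ as a bipartite graph between $A$ and $B$. The principal case of Lev's conjecture is the following.

\begin{conjecture}[Lev~\cite{Lev}]\label{conj:Lev}
If $A,B\subseteq\Fp$ are non-empty, $|A|+|B|\le p$, and $\R$ is a matching, then $|A\rplus B|\ge|A|+|B|-3$.
\end{conjecture}

One may equivalently take $\R$ to be an injection from the smaller set to the larger, since every matching extends to one. The conjectures of Lev resolved recently in~\cite{Three,WT} are different ones, and concern the equality relation.

Bollob\'as, Leader and Tiba~\cite[Theorem 9]{BLT} proved Conjecture~\ref{conj:Lev} for large sets $A=B$ with $2|A|<(1-\eps)p$. The strongest earlier result that we know of is due to Ouyang.

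\begin{theorem}[{\cite[Theorems 1.6 and 1.7]{Ouy}}]\label{thm:Ouy}
Fix $\eps>0$ and $\D\ge1$, and let $p$ be a sufficiently large prime. Let $A,B\subseteq\Fp$ satisfy $1\le |B|\le|A|$ and $|A|+|B|\le(1-\eps)p$.

(i) If $\R$ has degree at most $\D$ on $B$, and $|B|\le cp$ for a suitable small $c=c(\eps,\D)>0$, then $|A\rplus B|\ge|A|+|B|-3\D$.

(ii) If $\R$ has degree at most $\D$ on both sides, then $|A\rplus B|\ge|A|+|B|-1-2\D$.
\end{theorem}

In part (ii), Ouyang also allows the hypothesis $|A|\ge\beta(\eps)\D$ in place of $p$ being large. Much less was known for $|A|+|B|>p$. In that range Lev~\cite{Lev} showed that a matching removes fewer than $\sqrt p+\frac12$ residues from the sumset, while the examples in~\cite{Lev,Ouy} remove three. Ouyang~\cite[Section 5]{Ouy} asked for an unbounded example, or for a bound $o(\sqrt p)$.

\subsection{Results}

Our main theorem replaces the margin $\eps p$ in Theorem~\ref{thm:Ouy}(ii) by a logarithmic one.

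\begin{theorem}\label{thm:main}
There is an absolute constant $K$ with the following property. Let $p$ be a prime, let $A,B\subseteq\Fp$ be non-empty, and let $\R\subseteq A\times B$ have degree at most $\D$ on both sides. If $\max\{|A|,|B|\}\ge K\D$ or $p>16^{K\D}$, then
\[ |A\rplus B|\ge\min\Big\{|A|+|B|-1-2\D,\ \ p-K\D\log\frac p\D\Big\}. \]
\end{theorem}

The first term is attained by intervals~\cite{BLT,Ouy}, and the hypothesis relating $\D$ to the sizes cannot be omitted (Remark~\ref{rem:small}). The second term is optimal up to the constant $K$, uniformly in $p$ and $\D$, by the next result.

\begin{theorem}\label{thm:example}
Let $d,\D\ge1$ be integers and let $p\ge(\D+1)3^d(3^d+1)$ be a prime. There are a set $A\subseteq\Fp$ with $|A|>p/2$ and a symmetric relation $\R\subseteq A\times A$ of degree at most $\D$ such that
\[ |A\rplus A|\le p-(d+1)\D. \]
In particular, for every prime $p\ge27\D$ one can achieve $|A\rplus A|\le p-\D\log_9\frac{p}{3\D}$.
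\end{theorem}

The pattern behind this example is not ours. Garc\'ia-Marco and Knauer~\cite[Theorem 2.1]{GK} found it in Cayley graphs of dihedral groups, extending an example of Lehner and Verret~\cite{LV}, in their work on analogues of Huang's sensitivity theorem. We transfer it to $\Fp$. For matchings, the two theorems give the following answer to Lev's question.

\begin{corollary}\label{cor:Lev}
(i) There is an absolute constant $K_1$ such that, for every prime $p$, Conjecture~\ref{conj:Lev} holds whenever $|A|+|B|\le p-K_1\log p$.

(ii) Conjecture~\ref{conj:Lev} has a counterexample with $|A|+|B|=p$ for every prime $p>1512$. It has one with $|A|+|B|=p-h$ for every integer $h$ with $0\le h\le\log_9p-5$.
\end{corollary}

The main new step towards Theorem~\ref{thm:main} is elementary and works in any finite abelian group. If many sums are missing and each has many representations, we use them to build an exponentially growing set of almost-periods of $A$ and $B$. This step alone gives the following bound. Together with Theorem~\ref{thm:example}, it answers both parts of Ouyang's question.

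\begin{theorem}\label{thm:group}
Let $G$ be an abelian group of order $N\ge2\D$, and let $A,B\subseteq G$ satisfy $|A|+|B|>N$. If $\R$ has degree at most $\D$ on both sides, then
\[ |A\rplus B|\ge N-32\D\log\frac N\D. \]
\end{theorem}

We next consider relations whose degree is bounded only on the smaller set. Ouyang~\cite[Conjecture 1.13]{Ouy} conjectured that for $\D=1$ the size hypotheses of Theorem~\ref{thm:Ouy}(i) can be replaced by $|B|\le|A|$ and $|A|+2|B|\le p$. We prove this for large $p$, with an extension to every $\D$.

\begin{theorem}\label{thm:onesided}
For every $\D\ge1$ there is $p_0$ such that the following holds for all primes $p>p_0$. Let $A,B\subseteq\Fp$ satisfy $1\le|B|\le|A|$ and $|A|+2|B|\le p+8-3\D$. If $\R$ has degree at most $\D$ on $B$, then
\[ |A\rplus B|\ge|A|+|B|-3\D. \]
\end{theorem}

For $\D=1$ the hypothesis is $|A|+2|B|\le p+5$, and this is exactly the right range. Indeed, for $1\le k\le p/3$, \cite[Theorem 1.11(i)]{Ouy} gives examples with $|A|=p-2k+2$, $|B|=k+2$ and $|A\rplus B|=|A|+|B|-4$. These have $|A|+2|B|=p+6$.

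Finally, \cite[Conjecture 1.10]{Ouy} proposes that over the integers the loss $3\D$ can be lowered to $1+\lfloor5\D/2\rfloor$. This is false.

\begin{theorem}\label{thm:integers}
For every positive integer $\D\equiv3\pmod4$ there are finite sets $A,B\subseteq\Z$ with $|A|=|B|$ and a relation $\R$ of degree at most $\D$ on $B$ such that
\[ |A\rplus B|\le|A|+|B|-\frac{11\D+3}{4}. \]
\end{theorem}

\paragraph{Notations.}
The letter $p$ denotes a prime and $\D$ a positive integer. Logarithms without a subscript are to base $2$. Intervals such as $[u,v]$ and $(u,v]$ consist of integers, or of their residues modulo $p$.

\paragraph{Paper organization.}
Section~\ref{sec:prelim} restates the problem in terms of triples and collects the results that we quote. Section~\ref{sec:proofs} proves Theorems~\ref{thm:group}, \ref{thm:main} and~\ref{thm:onesided}, in that order. Section~\ref{sec:constr} contains the examples and the deduction of Corollary~\ref{cor:Lev}.

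\section{Preliminaries}\label{sec:prelim}

Let $G$ be a finite abelian group, and let $C\subseteq G$ be disjoint from $A\rplus B$. Every pair of $A\times B$ with sum in $C$ belongs to $\R$. Degree bounds on $A$ and on $B$ therefore imply, respectively,
\begin{align}
|(a+B)\cap C|&\le\D\quad\text{for all }a\in A,\tag{A}\label{A}\\
|(A+b)\cap C|&\le\D\quad\text{for all }b\in B.\tag{B}\label{B}
\end{align}
We work with these conditions on the triple $(A,B,C)$. They are preserved on passing to $(A+x,B+y,C+x+y)$ and, in $\Fp$, under dilation by a non-zero element. Condition~\eqref{B} is also preserved on passing to $(-C,B,-A)$, a symmetry familiar from the theory of critical pairs.

For $x,y\in G$, write
\[ r(x)=|A\cap(x-B)|,\qquad F(y)=|(A+y)\cap C|,\qquad \|x\|_A=|(A+x)\setminus A|. \]
The last of these is the Erd\H{o}s--Heilbronn--Olson function. It is even and subadditive. The set $(A+y)\cup(A+y')$ has $|A|+\|y-y'\|_A$ elements, at most $F(y)+F(y')$ of which lie in $C$. This gives the first of the inequalities
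\begin{equation}\label{eq:norm}
\|y-y'\|_A\le|G|-|A|-|C|+F(y)+F(y'),\qquad F(y+x)\le F(y)+\|x\|_A,
\end{equation}
and the second is immediate.

Call a pair of non-empty sets $A,B\subseteq\Fp$ \emph{short} if they lie in two arithmetic progressions with the same difference and at most $p+1$ terms in total. There are two sufficient conditions that we shall use.
\begin{itemize}
\item If $p>4^{|A|+|B|}$, then $(A,B)$ is short. Indeed, by Dirichlet's approximation theorem, some non-zero dilate of $A\cup B$ lies in $[-p/4,p/4]$.
\item If $B\subseteq[0,\ell]$ and $A$ misses $\ell$ consecutive residues, then $(A,B)$ is short.
\end{itemize}
Short pairs behave like sets of integers. The next lemma is the argument of~\cite[Theorem 1.5]{Ouy}. We repeat it because we need a slightly wider range in (ii).

\begin{lemma}\label{lem:short}
Let $A,B,C\subseteq\Fp$, and suppose that $(A,B)$ is short.

(i) If \eqref{A} and \eqref{B} hold, then $|A|+|B|+|C|\le p+2\D+1$.

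(ii) If \eqref{B} holds and $|B|\le|A|+1$, then $|A|+|B|+|C|\le p+3\D$.
\end{lemma}

\begin{proof}
List the elements $a_1,\dots,a_m$ and $b_1,\dots,b_n$ in order along the two progressions, and put $d_i=|(a_i+B)\cap C|$. For each $i$, the $m+n-1$ residues
\[ a_j+b_1\ \ (j<i),\qquad a_i+b_j\ \ (1\le j\le n),\qquad a_j+b_n\ \ (j>i) \]
are distinct. At least $m+n-1+|C|-p$ of them lie in $C$, so \eqref{B} gives
\[ m+n-1+|C|-p\le \D\mathbf 1_{i>1}+d_i+\D\mathbf 1_{i<m}. \]
Taking $i=1$ proves (i). If (ii) fails, the left side is at least $3\D$. Summing over $i$ then gives $\sum_i d_i\ge\D(m+2)>\D n$, contrary to \eqref{B}.
\end{proof}

We quote two stability theorems of Bollob\'as, Leader and Tiba. For the first, which is also stated in~\cite[Theorem 2.3]{Ouy}, we keep only the part of the conclusion that we need.

\begin{theorem}[{\cite[Theorem 25]{BLT}}]\label{thm:BLT1}
For all $\beta,\gamma>0$ there are $\delta,\alpha>0$ with the following property. Let $X,Y\subseteq\Fp$ satisfy $2\le|X|\le\alpha|Y|$ and $|X|+|Y|\le(1-\beta)p$. If
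\[ |Y+\{x,x'\}|\le|X|+|Y|-1+\delta|X|\quad\text{for all }x,x'\in X, \]
then $X$ lies in an arithmetic progression with at most $(1+\gamma)|X|$ terms.
\end{theorem}

\begin{theorem}[{\cite[Theorem 7]{BLT}}]\label{thm:BLT2}
For all $\alpha,\beta>0$ there are $q$ and $\delta'>0$ with the following property. Let $X,Y\subseteq\Fp$ have at least two elements each, with $\alpha|X|\le|Y|\le\alpha^{-1}|X|$ and $|X|+|Y|\le(1-\beta)p$. Let $0\le s\le\delta'|X|$ be an integer. If
\[ |Y+X'|\le|X|+|Y|-1+s\quad\text{for all }X'\subseteq X\text{ with }|X'|\le q, \]
then $X$ lies in an arithmetic progression with $|X|+s$ terms.
\end{theorem}

Both theorems require $|X|+|Y|$ to be well below $p$. We arrange this by applying them to the two smaller members of a triple.

\begin{lemma}\label{lem:structure}
There is an absolute constant $0<\eta\le0.001$ with the following property. Let $X,Y,Z\subseteq\Fp$ and a real number $\tau$ satisfy
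\begin{gather*}
2\le|X|\le\min\{|Y|,|Z|\}+1,\qquad 1\le\tau\le\eta\min\{|Y|,|Z|\},\\
p+1+2\tau-\eta|X|\le|X|+|Y|+|Z|\le1.1p.
\end{gather*}
If $|(Y+x)\cap Z|\le\tau$ for all $x\in X$, then $X$ lies in an arithmetic progression with at most $1.001|X|$ terms.
\end{lemma}

\begin{proof}
Replacing $(Y,Z)$ by $(-Z,-Y)$ if necessary, assume $|Y|\le|Z|$. Then $|X|+|Y|\le(2.2p+1)/3\le0.8p$. For every $X'\subseteq X$,
\[ |Y+X'|\le p-|Z|+|X'|\tau\le|X|+|Y|-1+\eta|X|+(|X'|-2)\tau. \]
Take $\delta$ and $\alpha\le\frac12$ from Theorem~\ref{thm:BLT1} with $\beta=0.2$ and $\gamma=0.001$. Take $q,\delta'$ from Theorem~\ref{thm:BLT2} for these $\alpha,\beta$, and choose $\eta$ with $\eta(1+q/\alpha)\le\min\{\delta,\delta',0.001\}$. If $|X|\le\alpha|Y|$, then Theorem~\ref{thm:BLT1} applies. Otherwise $\tau\le\eta|X|/\alpha$, and Theorem~\ref{thm:BLT2} applies with $s=\lfloor\eta(1+q/\alpha)|X|\rfloor$.
\end{proof}

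When the lemma applies with $X=B$, we may dilate and translate so that
\begin{equation}\label{eq:B}
\{0,\ell\}\subseteq B\subseteq[0,\ell],\qquad \ell+1=|B|+g,\qquad 0\le g\le0.001|B|.
\end{equation}
In this situation
\begin{equation}\label{eq:diff}
\big[-\lceil\ell/2\rceil,\lceil\ell/2\rceil\big]\subseteq B-B,
\end{equation}
because for $|y|\le\lceil\ell/2\rceil$ the sets $B$ and $B+y$ lie in a common interval with fewer than $2|B|$ points.

\section{Proofs}\label{sec:proofs}

In the first two statements, $G$ is an abelian group of order $N$, the sets $A,B,C\subseteq G$ satisfy \eqref{A} and \eqref{B}, and $\|x\|=\|x\|_A+\|x\|_B$. We begin by showing that a set of almost-periods of $A$ and $B$ cannot be nearly invariant under all differences of elements of $C$.

\begin{lemma}\label{lem:growth}
Let $\rho>0$, and let $W\subseteq G$ satisfy $\|w\|\le\rho$ for all $w\in W$. Let $T\subseteq C$ satisfy $|T|\ge4\D$ and $\sum_{c\in T}r(c)\ge4\D\rho$. Then there are $c,c'\in T$ with
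\[ |W\cup(W+c'-c)|\ge\tfrac32|W|. \]
\end{lemma}

\begin{proof}
There are at least $4\D\rho$ pairs $(a,b)\in A\times B$ with $a+b\in T$. Fix $w\in W$. By \eqref{A}, at most $\D\|w\|_A$ of these pairs have $a+w\notin A$. By \eqref{B}, at most $\D\|w\|_B$ of them have $b-w\notin B$. By averaging, there is one such pair $(a,b)$ for which the sets
\[ W'=\{w\in W: a+w\in A\},\qquad W''=\{w\in W: b-w\in B\} \]
satisfy $|W\setminus W'|+|W\setminus W''|\le|W|/4$. Put $c=a+b$.

Suppose that $w'=w''+c'-c$ with $w'\in W'$, $w''\in W''$ and $c'\in T$. Then
\[ c'=(a+w')+(b-w'')\in(a+w')+B. \]
Since $a+w'\in A$, condition \eqref{A} allows at most $\D$ values of $c'$ for each $w'$. Hence some $c'\in T$ has $|W'\cap(W''+c'-c)|\le\D|W|/|T|\le|W|/4$. For this $c'$,
\[ |W\cup(W+c'-c)|\ge|W'|+|W''|-\tfrac14|W|\ge\tfrac32|W|.\qedhere \]
\end{proof}

\begin{proposition}\label{prop:popular}
Suppose that $N\ge2\D$ and $N-|A|-|B|\le\lambda\tau$, where $\tau>0$ is real and $\lambda\ge0$ is an integer. Then
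\[ |\{c\in C: r(c)\ge\tau\}|\le16(\lambda+2)\D\log\frac N\D. \]
\end{proposition}

\begin{proof}
Let $C_\tau$ be the set in question, and put $M=2(\lambda+2)$ and $L=4M\D$. For $c,c'\in C_\tau$, the set $(c-A)\cup(c'-A)$ has at most $r(c)+r(c')$ points in $B$. Thus
\[ \|c-c'\|_A\le N-|A|-|B|+r(c)+r(c'). \]
The same bound holds for $\|c-c'\|_B$, so
\begin{equation}\label{eq:step}
\|c-c'\|\le M\max\{r(c),r(c')\}.
\end{equation}

We may assume $|C_\tau|\ge L$. List $C_\tau$ in non-decreasing order of $r$, and cut the list into consecutive blocks $T_0,\dots,T_J$ of size $L$, leaving fewer than $L$ elements over. Let $\rho_i$ be the maximum of $r$ on $T_i$. We construct sets $W_0,\dots,W_J\subseteq G$ such that
\[ |W_i|\ge(3/2)^iL\qquad\text{and}\qquad \|w\|\le M(\rho_0+\dots+\rho_i)\quad\text{for all }w\in W_i. \]
By \eqref{eq:step}, we can take $W_0=T_0-c_0$ for any $c_0\in T_0$. Given $W_i$ with $i<J$, let $T=T_1\cup\dots\cup T_{i+1}$. Since $r\ge\rho_j$ on $T_{j+1}$,
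\[ \sum_{c\in T}r(c)\ge L(\rho_0+\dots+\rho_i)=4\D\cdot M(\rho_0+\dots+\rho_i). \]
Lemma~\ref{lem:growth} gives $c,c'\in T$ such that $W_{i+1}=W_i\cup(W_i+c'-c)$ has the required size. Also $\|c'-c\|\le M\rho_{i+1}$ by \eqref{eq:step}, which completes the induction.

It follows that $(3/2)^JL\le N$. As $L\ge16\D$, we get $J+2\le\log_{3/2}(N/\D)\le2\log(N/\D)$. Therefore $|C_\tau|<(J+2)L\le2L\log(N/\D)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:group}]
Let $C=G\setminus(A\rplus B)$. Since $|A|+|B|>N$, we have $r(c)\ge1$ for every $c$. Apply Proposition~\ref{prop:popular} with $\tau=1$ and $\lambda=0$.
\end{proof}

When $|A|+|B|\le p$, Proposition~\ref{prop:popular} says only that most missing sums have few representations. This is enough to apply Lemma~\ref{lem:structure}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We take $K$ large in terms of the constant $\eta$ of Lemma~\ref{lem:structure}. If $|A|,|B|<K\D$ and $p>16^{K\D}$, then $(A,B)$ is short and Lemma~\ref{lem:short}(i) applies. So assume $\max\{|A|,|B|\}\ge K\D$, and in particular $p\ge K\D$.

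Suppose that the conclusion fails, and let $C=\Fp\setminus(A\rplus B)$. Then $|A|+|B|+|C|\ge p+2\D+2$ and $|C|>K\D\log(p/\D)$. Delete elements one at a time, always from a largest of the three sets, until the sizes add up to $p+2\D+2$. Conditions \eqref{A} and \eqref{B} persist, and any set that has lost an element still has at least $p/3$ elements. Write $m,n,k$ for the new sizes of $A,B,C$. By symmetry assume $m\ge n$. Then
\begin{equation}\label{eq:sizes}
m+n+k=p+2\D+2,\qquad m\ge\frac K3\D,\qquad k\ge\frac K3\D\log\frac p\D\ge\frac K3\D.
\end{equation}
By Lemma~\ref{lem:short}(i), the pair $(A,B)$ is not short. Also \eqref{B} gives $p-k\ge m-\D$, so $n\ge\D+2$.

\medskip
\textbf{Case 1:} $k\le n$.

Put $\tau=\eta k/4$ and $C'=\{c\in C:r(c)<\tau\}$. Since $p-m-n<k$, Proposition~\ref{prop:popular} applies with $\lambda=\lceil4/\eta\rceil$. For large $K$, it gives $|C\setminus C'|\le\tau$ by \eqref{eq:sizes}. In particular $3\tau\le\eta|C'|$, so
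\[ |C'|+m+n\ge p+1-\tau\ge p+1+2\tau-\eta|C'|. \]
Hence Lemma~\ref{lem:structure} applies to $(X,Y,Z)=(C',-B,A)$. After a dilation, $C'$ lies in an interval $J$ with $|J|\ge0.999k$ and $|J\setminus C'|\le0.001k$.

Let $w=\lfloor0.49k\rfloor$. At least $0.019k$ points $x$ satisfy $[x-w,x+w]\subseteq J$, so one of them is in $C'$. Translate $A$ and $C$ so that this point is $0$. Then $[-w,w]$ has at most $0.001k$ points outside $C$. Put $B^*=-B$. As $\D\le0.001k$, conditions \eqref{A} and \eqref{B} give
\begin{equation}\label{eq:near}
|B^*\cap[a-w,a+w]|\le0.002k\quad(a\in A),\qquad |A\cap[y-w,y+w]|\le0.002k\quad(y\in B^*).
\end{equation}
Moreover, the set $E=\Fp\setminus(A\cup B^*)$ satisfies
\begin{equation}\label{eq:E}
|E|=p-m-n+r(0)\le1.001k.
\end{equation}

We claim that any $a\in A$ and $y\in B^*$ are at cyclic distance greater than $0.4k$. If not, there is an interval $I$ of at least $2w+1-0.4k\ge0.57k$ points, each within distance $w$ of both $a$ and $y$. By \eqref{eq:near}, $I$ contains at most $0.002k$ points of each of $A$ and $B^*$. Since $m,n\ge k$, the complementary arc $\Fp\setminus I$ meets both sets and has more than $w$ points.

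Choose $a'\in A$ and $y'\in B^*$ in this arc, as close together along it as possible. If their distance along the arc exceeds $w$, then there are at least $w$ points between them, all in $E$. Otherwise some $w+1$ consecutive points of the arc include both $a'$ and $y'$. By \eqref{eq:near}, all but at most $0.004k$ of these points are in $E$. In either event,
\[ |E|\ge(0.57k-0.004k)+(w-0.004k)>1.001k. \]
This contradicts \eqref{eq:E} and proves the claim.

Thus $A$ and $B^*$ are disjoint. Going once round $\Fp$, each passage from one of these sets to the other crosses at least $0.4k-1$ points of $E$. By \eqref{eq:E} there are only two such passages. So $A$ and $B^*$ lie in disjoint intervals, and $(A,B)$ is short, a contradiction.

\medskip
\textbf{Case 2:} $n<k$.

Lemma~\ref{lem:structure} applies to $(X,Y,Z)=(B,A,C)$ with $\tau=\D$, so we may assume \eqref{eq:B}. As $(A,B)$ is not short, every $\ell$ consecutive residues include a point of $A$. Let
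\[ Q=|\{(x,b)\in\Fp\times B: x\notin A,\ x+b\notin C\}|. \]
Each $b\in B$ contributes $p-m-k+F(b)\le n-\D-2$ to this count. Hence
\begin{equation}\label{eq:Q}
Q<n(n-\D).
\end{equation}

Suppose first that $n\ge100\D$. Every interval $[x,x+\ell]$ is covered by two intervals $[a,a+\ell]$ with $a\in A$. By \eqref{A}, each of these contains at most $\D+g$ points of $C$. Thus $|(x+B)\setminus C|\ge n-2(\D+g)\ge0.9n$ for every $x$. There are $n+k-2\D-2\ge1.9n$ points $x\notin A$, so $Q>n^2$. This contradicts \eqref{eq:Q}.

Now suppose that $n<100\D$, so that $k\ge110\ell$ for large $K$. By \eqref{eq:norm}, we have $\|b-b'\|_A\le n-2$ for all $b,b'\in B$. By \eqref{eq:diff}, every $y\in[1,5\ell]$ is a sum of ten elements of $B-B$, and so $F(y)\le F(0)+10n\le11n$. Consequently
\[ \sum_{c\in C}|A\cap[c-5\ell,c-1]|=\sum_{y=1}^{5\ell}F(y)\le55\ell n\le\frac{kn}2. \]
Some interval $I=(u-\ell,u+4\ell]$ therefore contains at most $n/2$ points of $A$. Choose $a\in A\cap(u,u+\ell]$ and $a'\in A\cap(u+2\ell,u+3\ell]$. The sets $a+B$ and $a'+B$ are disjoint, so by \eqref{A} their union contains at least $2(n-\D)$ points $z\notin C$. For each such $z$ we have $z-B\subseteq I$, so $z-b\notin A$ for at least $n/2$ elements $b\in B$. Hence $Q\ge n(n-\D)$, which again contradicts \eqref{eq:Q}.
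\end{proof}

Without condition \eqref{A}, the set $A$ may have a few points far from the rest, and so may $C$. In the next proof we count the forbidden pairs that such points create.

\begin{proof}[Proof of Theorem~\ref{thm:onesided}]
Suppose that the conclusion fails, and write $m=|A|$ and $n=|B|$. Choose a set $C$ disjoint from $A\rplus B$ whose size $k$ satisfies $m+n+k=p+3\D+1$. The hypotheses give
\begin{equation}\label{eq:excess}
m':=m-(n-1)\ge1,\qquad k':=k-(n-1)\ge6(\D-1).
\end{equation}
Condition \eqref{B} gives $p-k\ge m-\D$, so $n\ge2\D+1$.

By Lemma~\ref{lem:short}(ii), applied to $(A,B,C)$ and to $(-C,B,-A)$, neither $(A,B)$ nor $(-C,B)$ is short. Hence $m,k\ge\frac14\log p-1$. For large $p$, Lemma~\ref{lem:structure} therefore applies to $(B,A,C)$ with $\tau=\D$, and we may assume \eqref{eq:B}. Call a set of $\ell$ consecutive residues a \emph{window}. Since neither pair is short, every window meets both $A$ and $C$.

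Put $\psi(v)=|C\cap(v,v+\ell]|$. We estimate
\[ \Sigma=\sum_{a\in A}\psi(a)=\sum_{y=1}^\ell F(y)=\sum_{c\in C}|A\cap[c-\ell,c-1]| \]
from both sides. By \eqref{eq:norm}, $\|b-b'\|_A\le n-1-\D$ for $b,b'\in B$. Every $y\in[0,\ell]$ is within $\ell/2$ of $0$ or $\ell$, so \eqref{eq:norm} and \eqref{eq:diff} give $F(y)\le n-1$. The interval $[1,\ell]$ consists of $n-1$ points of $B$ and $g$ other points. Thus
\begin{equation}\label{eq:upper}
\Sigma\le(\D+g)(n-1).
\end{equation}
Let $\mu\ge1$ be the least number of points of $A$ in a window. Then $\mu k\le\Sigma$, which shows that $\mu\le\D+g$ and $k\le n^2$. In particular, by increasing $p_0$ we may assume that $n$ is as large as we wish in terms of $\D$.

\medskip
\textbf{Step 1:} a lower bound for $\Sigma$.

Let $U=(u-\ell,u]$ be a window with exactly $\mu$ points of $A$. For $v\in(u,u+p-\ell]$, the three sets
\[ A\cap(u,v],\qquad (v,v+\ell],\qquad \big(A\cap(v,u+p-\ell]\big)+\ell \]
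are disjoint. Together they have $m-\mu+\ell$ points. Since $0,\ell\in B$, at most $2\D+\psi(v)$ of these are in $C$. Hence $m-\mu+\ell-2\D-\psi(v)\le p-k$, that is, $\psi(v)\ge\D+g-\mu$. So
\[ \psi(a)\ge\nu:=\max\{1,\D+g-\mu\}\quad\text{for all }a\in A\setminus U. \]

Let $A_0\subseteq A$ be minimal subject to having at least $\mu$ points in every window. Then $A\cap U\subseteq A_0$. By minimality, $A_0$ is covered by windows that contain exactly $\mu$ points of $A_0$. A minimal such cover contains no residue three times, since among three windows with a common point one lies in the union of the other two. Thus $|A_0|\le2\mu p/\ell$. Summing $\psi$ separately over $A_0$ and $A\setminus A_0$ gives
\[ \Sigma\ge\mu k+\nu\Big(m-\frac{2\mu p}{\ell}\Big). \]
Put $S=(\mu+\nu)(n-1)-\Sigma$, which is non-negative by \eqref{eq:upper}. Since $p\le3\ell+m'+k'$, the last display yields
\begin{equation}\label{eq:key}
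\mu k'\Big(1-\frac{2\nu}\ell\Big)+\nu m'\Big(1-\frac{2\mu}\ell\Big)+S\le6\mu\nu.
\end{equation}
Here $\mu,\nu\le\D+g\le0.002n$. It follows that $k'\le7\nu$ and $m'\le7\mu$, and hence $p\le3.1\ell$.

\medskip
\textbf{Step 2:} $F(y)\le n/2$ for all $y\in[0,\ell]$.

Suppose that $F(y)>n/2$. As $p\le3.1\ell$, seven intervals of diameter at most $\ell/2$ cover $\Fp$. One of them contains $t>n/14$ points of $A\cap(C-y)$. Any two of these points can be labelled $a,a'$ so that $x=y+a'-a\in[0,\ell]$, and then $a+x=a'+y\in C$. This gives $\binom t2$ distinct pairs $(a,x)$, at most $gt$ of which have $x\notin B$. By \eqref{B}, we obtain $\binom t2-gt\le\D n$. This is false for large $n$, because $g\le0.001n$.

\medskip
\textbf{Step 3:} conclusion.

By Step 2, $\Sigma\le\D(n-1)+gn/2$. Together with \eqref{eq:key}, this gives
\[ (\mu+\nu-\D-g)(n-1)+g\Big(\frac n2-1\Big)\le S\le6(\D+g)^2\le12\D^2+0.012gn. \]
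The integers $g$ and $\mu+\nu-\D-g$ are non-negative, so for large $n$ both are zero. Thus $\nu=\D-\mu\le\D-1$, and \eqref{eq:excess} gives $k'\ge6\nu$. Now \eqref{eq:key} implies
\[ 1\le\nu m'\le\frac{2\mu\nu(k'+m')}{\ell}\le\frac{14\D^3}{\ell}, \]
which is impossible for large $n$.
\end{proof}

\section{Constructions}\label{sec:constr}

We first write the example of Garc\'ia-Marco and Knauer~\cite{GK} as a periodic set of integers. Its density exceeds $\frac12$, and over many periods the surplus pays for the points lost in passing to $\Fp$. Ouyang~\cite[Theorem 1.11(ii)]{Ouy} used this way of repeating a pattern with period $11$.

\begin{proof}[Proof of Theorem~\ref{thm:example}]
Put $N=3^d$ and
\[ P=N\Z\cup\bigcup_{i=0}^{d-1}3^i(1+3\Z),\qquad C_0=\{0,-1,-3,\dots,-3^{d-1}\}. \]
The set $P$ is a union of $1+\sum_{i<d}3^{d-1-i}=(N+1)/2$ residue classes modulo $N$. Its complement is $\bigcup_{i<d}3^i(-1+3\Z)$.

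For each $a\in P$, exactly one $c\in C_0$ has $c-a\in P$. If $N\mid a$, it is $c=0$. If $a\in3^i(1+3\Z)$ with $i<d$, it is $c=-3^i$, because
\[ c-a\in\begin{cases}
3^j(-1+3\Z)&\text{if }c=-3^j\text{ with }j<i,\\
3^i(1+3\Z)&\text{if }c=-3^i,\\
3^i(-1+3\Z)&\text{if }c=0,\text{ or }c=-3^j\text{ with }j>i.
\end{cases} \]
Let $C=C_0+\{0,N,\dots,(\D-1)N\}$. This is a set of $(d+1)\D$ integers in $(-N,(\D-1)N]$, and they are distinct modulo $p$. By periodicity, each $a\in P$ has exactly $\D$ partners $b\in P$ with $a+b\in C$.

Let $q=\lfloor p/N\rfloor-\D$. Take $qN$ consecutive integers in $[-qN/2,qN/2]$, and let $A$ consist of those that lie in $P$. Then
\[ 2|A|=q(N+1)>p+\frac pN-(\D+1)(N+1)\ge p. \]
For $a,b\in A$ and $c\in C$ we have $|a+b-c|<qN+\D N\le p$, so $a+b\equiv c\pmod p$ only if $a+b=c$. Now reduce $A$ and $C$ modulo $p$. The symmetric relation $\R=\{(a,b)\in A\times A:a+b\in C\}$ has degree at most $\D$, and $A\rplus A$ is disjoint from $C$.

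For the last assertion, take $d=\lfloor\log_9(p/(3\D))\rfloor$ and note that $(\D+1)N(N+1)\le3\D N^2\le p$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:Lev}]
For (i), apply Theorem~\ref{thm:main} with $\D=1$, and choose $K_1\ge K$ so large that the hypothesis is never satisfied when $p\le16^K$.

For (ii), take the example of Theorem~\ref{thm:example} with $\D=1$, and let $0\le h\le d-3$. Pass to two subsets of $A$ of sizes $\lceil(p-h)/2\rceil$ and $\lfloor(p-h)/2\rfloor$. Their restricted sumset has at most $p-d-1\le(p-h)-4$ elements. The first claim follows with $d=3$, since $2\cdot27\cdot28=1512$. The second follows with $d=\lfloor\log_9(p/3)\rfloor$.
\end{proof}

\begin{remark}\label{rem:small}
Theorem~\ref{thm:main} fails if both of its alternative size hypotheses are dropped. For a large prime $p$, let $q=\lceil\sqrt p\rceil$, $M=\lfloor p/q\rfloor$ and
\[ A=[-2q,2q]\cup\{e+qi: |e|\le1,\ |i|\le M\}\subseteq\Fp. \]
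Every $a\in A$ has at least three of the four points $a\pm1$, $a\pm q$ in $A$. This is clear if $|a|<2q$, or if $a=e+qi$ with $|i|<M$. The points $\pm2q$ are of the second kind, and the points $e\pm qM$ are, modulo $p$, of the first kind. Since $A=-A$, the relation $\R=\{(a,b):a+b\notin\{\pm1,\pm q\}\}$ has degree at most $\D=|A|-3=O(\sqrt p)$. Then $|A\rplus A|\le4$, whereas the minimum in Theorem~\ref{thm:main} equals $2|A|-1-2\D=5$.
\end{remark}

The example in~\cite[Theorem 1.9]{Ouy} cuts a hole in an interval and lengthens the interval to compensate. We move about two thirds of the added points into two detached blocks, which allows a larger hole.

\begin{proof}[Proof of Theorem~\ref{thm:integers}]
Write $\D=4t-1$ and $g=3t-1$. The intervals $H=[12t,15t-2]$ and $H'=[38t-1,41t-3]$ have $g$ points each. Define
\begin{gather*}
A_-=[-4t,-3t-1],\qquad A_0=[0,27t-2]\setminus H,\qquad A_+=[30t-1,31t-2],\\
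A=A_-\cup A_0\cup A_+,\qquad B=[0,26t-1],\qquad D=[3t-1,50t-2]\setminus(H\cup H').
\end{gather*}
Then $|A|=|B|=26t$ and $|D|=41t+2=|A|+|B|-(11\D+3)/4$. We take $\R=\{(a,b):a+b\notin D\}$, and must check that $|(A+b)\setminus D|\le\D$ for all $b\in B$. The sets $A$, $B$, $D$ are invariant under $x\mapsto27t-2-x$, $x\mapsto26t-1-x$, $x\mapsto53t-3-x$, respectively. So it is enough to consider $0\le b\le13t-1$.

In this range, $A_-+b\subseteq D$ unless $b\le7t-2$, and $A_++b\subseteq D$ unless $7t+1\le b\le11t-2$. The two blocks together therefore contribute at most $t$ points outside $D$, and none if $b>11t$.

If $b\le11t$, then $A_0+b$ lies to the left of $H'$. It has at most $\max\{g-b,0\}$ points below $\min D$. As it avoids $H+b$, it has at most $\min\{b,g\}$ points in $H$. Hence $|(A+b)\setminus D|\le g+t=\D$.

If $b>11t$, then $A_0+b$ lies between the extreme points of $D$. It has at most $15t-1-b$ points in $H$ and at most $b-11t$ points in $H'$. The total is again at most $4t-1=\D$.
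\end{proof}

\section{Concluding Remarks}

We have found the order of the threshold in Lev's problem, but not its leading constant. For matchings with $|A|+|B|>p$ and $p\ge 27$, the largest possible number of missing sums lies between $\log_9(p/3)$ and $32\log p$. We have not made the constant $K$ of Theorem~\ref{thm:main} explicit, as it depends on the constants of~\cite{BLT}.

Two questions remain for relations bounded on one side. Our proof of Theorem~\ref{thm:onesided} needs $p$ to be large, so~\cite[Conjecture 1.13]{Ouy} is still open for finitely many primes. Also, the loss $3\D$ is optimal for $\D\le3$, by~\cite[Theorem 1.9]{Ouy} and Theorem~\ref{thm:integers}. For large $\D$ we know only that the best coefficient of $\D$ lies between $11/4$ and $3$.

\end{document}
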